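\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{{\bf X}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\dk}{\bar d(\X,\X^{[k]})}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Optimal rates of Markov approximation]{Optimal rates for the Markov approximation of chains of infinite order in the $\bar d$-metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chains of infinite order, $g$-measures, canonical Markov approximation, $\bar d$-distance, phase transition}

\begin{abstract}
We show that a strongly non-null chain with continuity rate $\gamma_n$ is within $\bar d$-distance $O(\gamma_k)$ of its canonical $k$-step Markov approximation whenever $\sum_n\gamma_n/\sqrt n<\infty$. This condition is exact, and we identify the loss when it fails. For $\gamma_n\le c/\sqrt n$ the approximations converge polynomially fast if $c$ is small, while for large $c$ both convergence and uniqueness can fail. The upper bounds extend to countable alphabets and to null transition probabilities.
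\end{abstract}

\maketitle

\section{{\bf INTRODUCTION}}

A chain of infinite order, or $g$-measure, draws each new symbol from a kernel that can depend on all the earlier ones. A standard way to handle such a chain $\X$ is to replace it by the Markov chain $\X^{[k]}$ of order $k$ with the same $(k+1)$-marginals. The resulting error is governed by the continuity rate $\gamma_n$, the largest total variation distance between the predictions made from two pasts that share their last $n$ symbols. This article determines how.

We measure the error by Ornstein's $\bar d$-distance, the smallest density of disagreements in a stationary coupling. Convergence in this metric preserves ergodicity and the Bernoulli property \cite{S}. A rate of convergence also allows statistical results to be carried over from Markov chains, as discussed in \cite{GLT}.

The linear bound $\dk=O(\gamma_k)$ is known for summable continuity rates, measured in slightly different ways. It was proved by Bressaud, Fern\'andez and Galves \cite{BFG}, and then under weaker non-nullness assumptions by Fern\'andez and Galves \cite{FG} and by Gallo, Lerasle and Takahashi \cite{GLT}. The last paper also gives slower bounds for some rates of order $1/n$. Concentration inequalities yield bounds of the linear type under summability or under Dobrushin's condition \cite{CGT,CMU}. Uniqueness of the chain holds much further: for square summable rates \cite{JO}, for rates $o(n^{-1/2})$, where the chain is also Bernoulli \cite{JOP}, and for small multiples of $n^{-1/2}$ \cite{BCJO}. It can fail for rates in $\ell^{2+\epsilon}$ \cite{BHS}.

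For strongly non-null kernels we prove the following.
\begin{enumerate}
\item The linear bound holds if $\sum_n\gamma_n/\sqrt n<\infty$, and under no weaker condition on the size of $\gamma_n$. Thus it covers $n^{-a}$ for all $a>1/2$, instead of $a>1$, but not all square summable rates.
\item For regular rates below $n^{-1/2}$ that violate this condition, the bound must be multiplied by $\exp(c\sum_{n\le k}\gamma_n/\sqrt n)$. Our upper and lower bounds differ only in the constants.
\item If $\gamma_n\le c/\sqrt n$ with $c$ small, the convergence is polynomial. For large $c$, convergence and uniqueness can both fail. The existence of a non-unique example of order $n^{-1/2}$ was left open by Berger, Conache, Johansson and \"Oberg \cite{BCJO}.
\end{enumerate}
The upper bounds are stated for general kernels and contain Theorem 4.1 of \cite{GLT}. On finite alphabets they remove its non-nullness assumption altogether. We do not find the best constants in (2), nor the critical constant in (3), and we do not treat discontinuous kernels.

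Our starting point is the block coupling with Hellinger estimates of Johansson, \"Oberg and Pollicott \cite{JOP}; see also \cite{GT,BCJO}. Those works bound the probability that a block contains a disagreement, which at scale $k$ is of order $\sqrt k\,\gamma_k$. We show that a failed block needs only about $\sqrt k$ disagreements, by estimating transport costs and variances in a joint induction on the scale. The link between concentration and $\bar d$ is due to Marton \cite{M}, and dyadic recursions for variances are familiar for partial sums \cite{PU}. The lower bound borrows majority rules on many scales from \cite{BK}, and an auxiliary coordinate that marks blocks from \cite{BHS}.

Section \ref{sec:not} fixes the notation and Section \ref{sec:coup} describes the coupling. The results are stated in Section \ref{sec:res} and proved in Section \ref{sec:proofs}. The Appendix deals with finite alphabets without non-nullness.

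\section{{\bf NOTATION, DEFINITIONS AND BACKGROUND}}\label{sec:not}

\subsection{Notation}
The alphabet $A$ is finite or countable. For pasts $\ux=\ldots x_{-2}x_{-1}$ and $\uy$, we write $\ux\sim_n\uy$ if $x_{-n}^{-1}=y_{-n}^{-1}$. For probability vectors $p,q$, let
\[
\|p-q\|=\tfrac12\sum|p-q|,\qquad H(p,q)=\sum\sqrt{pq},\qquad h(p,q)=\sqrt{1-H(p,q)^2}.
\]
Recall that $1-H\le\|p-q\|\le h$ and that $H$ is jointly concave.

We give $A^n$ the unnormalized Hamming distance. Let $W(p,q)$ be the least expected distance in a coupling of $p$ and $q$. By Kantorovich duality, it is the supremum of $\E_pf-\E_qf$ over $1$-Lipschitz $f$. In particular it depends only on $p-q$, so the common mass $p\wedge q$ can be left in place. Hence a single coupling has both expected distance $W(p,q)$ and disagreement probability $\|p-q\|$. We call it \emph{optimal}.

\subsection{Kernels, chains and the $\bar d$-distance}
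A kernel is a measurable family $P(\cdot|\ux)$ of probabilities on $A$. A stationary chain $\X$ is \emph{compatible} with $P$ if the law of $X_0$ given $X_{-\infty}^{-1}$ is a.s. $P(\cdot|X_{-\infty}^{-1})$. Its \emph{canonical approximation} $\X^{[k]}$ is the stationary Markov chain of order $k$ with the same $(k+1)$-marginals. The kernel $P^{[k]}(\cdot|\ux)$ of $\X^{[k]}$ is an average of the $P(\cdot|\uy)$ with $\uy\sim_k\ux$. On words of probability zero we choose any such average.

The distance $\bar d(\X,\X')$ is the infimum of $\P(X_0\ne X_0')$ over stationary couplings. If $p_n,p_n'$ are the $n$-marginals, then \cite{GNS,S}
\begin{equation}\label{eq:dbar}
\bar d(\X,\X')=\lim_nW(p_n,p_n')/n=\sup_nW(p_n,p_n')/n .
\end{equation}
On a finite alphabet, $\bar d$ is therefore weakly lower semicontinuous. Moreover, the ergodic processes and the Bernoulli processes form $\bar d$-closed classes, and mixing Markov chains are Bernoulli \cite{S}.

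\subsection{Continuity and non-nullness}
Put
\[
\gamma_n=\sup_{\ux\sim_n\uy}\|P(\cdot|\ux)-P(\cdot|\uy)\|,\qquad h_n=\sup_{\ux\sim_n\uy}h\big(P(\cdot|\ux),P(\cdot|\uy)\big).
\]
Both sequences are non-increasing, $\gamma_n\le h_n\le\sqrt{2\gamma_n}$, and $\gamma_n<1$ implies $h_n<1$. The kernel is \emph{continuous} if $\gamma_n\to0$. The rate used in \cite{GLT} is $1-\alpha_n\ge\gamma_n$, where $\alpha_n=\inf_{\ux}\sum_a\inf_{\uy\sim_n\ux}P(a|\uy)$.

The kernel is \emph{weakly non-null} if $\alpha_0>0$, and \emph{strongly non-null} if $\inf P>0$. In the latter case $A$ is finite, and $h^2\le\sum(\sqrt p-\sqrt q)^2$ gives
\begin{equation}\label{eq:snn}
h_n\le\gamma_n/\sqrt{2\inf P}.
\end{equation}

\begin{defi}
The kernel is \emph{merging} if there are integers $r\ge0$, $m\ge\max(r,1)$ and a number $\delta>0$ such that $\gamma_r<1$ and the following holds. From any two pasts, the next $m$ symbols can be coupled so that the last $r$ of them agree with probability at least $2\delta$.
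\end{defi}

Weakly non-null kernels are merging with $r=0$. So are the very weakly non-null kernels of \cite{GLT}, with $r$ the first index such that $\alpha_r>0$. Indeed, that condition provides an event of positive probability on which the last $r$ of $m$ simulated symbols do not depend on the past.

\section{{\bf CONSTRUCTION OF THE COUPLING}}\label{sec:coup}

Let $P$ be continuous and merging, let $\X$ be compatible with it, and fix $k>r$ with $2m\gamma_k\le\delta$. A \emph{state} is a pair $s=(Q,\ux)$ with $Q\in\{P,P^{[k]}\}$. Let $p^s_n$ be the law of the $n$ symbols generated by $Q$ after $\ux$, and let $su=(Q,\ux u)$ for a word $u$. We will estimate
\[
D(n)=\sup_{s,s'}W(p_n^s,p_n^{s'}),\qquad \sigma(n)^2=\sup_s\ \sup_{f\ 1\text{-Lipschitz}}\Var_{p_n^s}f .
\]
If the pasts of $s$ and $s'$ share their last $n$ symbols, then
\begin{equation}\label{eq:prod}
\|p_1^s-p_1^{s'}\|\le\gamma_{n\wedge k},\qquad H(p_b^s,p_b^{s'})^2\ge\prod_{i=n}^{n+b-1}(1-h_{i\wedge k}^2).
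\end{equation}
For one symbol this follows from convexity of the norm and concavity of $H$. For $b$ symbols, sum over the last one and use induction.

Fix block lengths $b_0,\ldots,b_{J-1}$ and put $n_j=r+b_0+\dots+b_{j-1}$. Two chains started from arbitrary states are extended together in steps, beginning at level $-1$.
\begin{itemize}
\item At level $-1$ we generate $m$ symbols, and the step succeeds if the last $r$ agree. Replacing $P$ by $P^{[k]}$ changes the law of $m$ symbols by at most $m\gamma_k$, so success can be given probability at least $\delta$.
\item At level $j\ge0$ the pasts share at least $n_j$ symbols. We generate $b_j$ symbols by an optimal coupling, and the step succeeds if the two blocks are equal.
\end{itemize}
A success leads to the next level and a failure leads to level $-1$. A \emph{round} ends with the first success at level $J-1$. Each block has the correct law given the joint history, so this procedure is a coupling.

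For $j\ge0$, let $\tau_j<1$ and $c_j$ be upper bounds for $\|p_{b_j}^s-p_{b_j}^{s'}\|$ and $W(p_{b_j}^s,p_{b_j}^{s'})$ over states whose pasts share $n_j$ symbols. Put $\tau_{-1}=1-\delta$, $c_{-1}=m$, and
\[
G_0=m/\delta,\qquad G_{j+1}=(G_j+c_j)/(1-\tau_j).
\]

\section{{\bf STATEMENTS OF THE RESULTS}}\label{sec:res}

\subsection{A key lemma}
Parts (a) and (b) below bound $D$ in terms of $\sigma$, and part (c) bounds $\sigma$ at the next scale in terms of $D$.

\begin{lemma}\label{lem:key}
In the setting of Section \ref{sec:coup}:
\begin{enumerate}[(a)]
\item $\dk\le D(n)/n$ for all $n$, and $D(n)\le G_J$ for $n\le1+b_0+\dots+b_{J-1}$;
\item $W(p,q)\le2\sigma(n)\,h(p,q)/H(p,q)$ for $p=p_n^s$, $q=p_n^{s'}$ with $H(p,q)>0$;
\item $\sigma(2n)\le\sqrt2\,\sigma(n)+D(n)$.
\end{enumerate}
\end{lemma}

\subsection{Upper bounds beyond summable continuity}

\begin{theo}\label{th:upper}
Let $\X$ be a stationary chain compatible with a continuous kernel $P$. Suppose either that $P$ is merging, or that $A$ is finite and $\sum_nh_n^2<\infty$. Then there is $C<\infty$ such that, for all large $k$,
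\begin{align}
\dk&\le C\,h_k\exp\Big(24\sum_{n=1}^k\Big(\frac{h_n}{\sqrt n}+h_n^2\Big)\Big),\label{eq:main}\\
\dk&\le C\,\gamma_k\prod_{n<k:\ \gamma_n<1}(1-\gamma_n)^{-1}.\label{eq:tv}
\end{align}
\end{theo}

Since $h_n^2\le2\gamma_n$ and $\sqrt n\,h_n\le\sum_{i\le n}h_i/\sqrt i$, either hypothesis in the next statement implies $\sum h_n^2<\infty$.

\begin{coro}\label{cor:lin}
Suppose that $A$ is finite or that $P$ is merging. If $\sum\gamma_n<\infty$, then $\dk=O(\gamma_k)$. If $\sum h_n/\sqrt n<\infty$, then $\dk=O(h_k)$.
\end{coro}

\begin{remark}
The main new bound is \eqref{eq:main}. For merging kernels, \eqref{eq:tv} comes from the symbol-by-symbol coupling of \cite{BFG}. If $1-\alpha_n$ equals $\theta/n$ plus a summable term, with $\theta<1$, it gives $O(k^{\theta-1})$. The bound of \cite{GLT} in this case is $O(k^{2\theta+\theta^2-1}(\log k)^{3+\theta})$.
\end{remark}

\paragraph{{\bf A kernel attaining the linear rate}}
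Take symbols $(\omega_t,Y_t)\in\{-1,1\}^2$. Given the past, the two coordinates are independent, $Y_t$ is fair, and $\omega_t$ has mean $\sum_{j\ge1}\lambda_jY_{t-3^j}$. Here $\lambda_j=3^{-aj}/2$ with $a>1/2$, so $\gamma_n\asymp n^{-a}$. Let $k=3^J$. Given $Y$, the probability of $\omega_0^k$ is a product of $k+1$ factors. Each variable $Y_{t-3^j}$ with $0\le t\le k$ and $j>J$ occurs in it exactly once, and averages out. So $\X^{[k]}$ is obtained by deleting the terms $j>J$. Comparing the expectations of $\omega_0Y_{-3k}$ gives $\dk\ge\lambda_{J+1}/4\asymp\gamma_k$.

\subsection{Optimality}

\begin{theo}\label{th:lower}
Let $0\le\beta_n\le n^{-1/2}$ be non-increasing with $\sum\beta_n/\sqrt n=\infty$. There is a strongly non-null kernel on four symbols, with $\gamma_n\le\beta_n$ for all $n\ge1$, such that every compatible stationary chain satisfies
\begin{equation}\label{eq:lower}
\dk>\beta_k\exp\Big(c\sum_{n\le k^{1/10}}\frac{\beta_n}{\sqrt n}\Big)
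\end{equation}
for infinitely many $k$. Here $c>0$ is an absolute constant.
\end{theo}

If $\sqrt n\beta_n$ is non-increasing, the sum in \eqref{eq:lower} is at least $\frac1{11}\sum_{n\le k}\beta_n/\sqrt n$ for large $k$. By \eqref{eq:snn}, the bounds \eqref{eq:main} and \eqref{eq:lower} then have the same form. For example, for the square summable rate $\beta_n=1/(\sqrt n\log(n+2))$, the worst loss over the linear bound lies between two positive powers of $\log k$.

\begin{coro}
Let $(\beta_n)_{n\ge1}$ be positive and non-increasing. The bound $\dk=O(\gamma_k)$ holds for all stationary chains with a strongly non-null kernel satisfying $\gamma_n\le\beta_n$ if and only if $\sum_n\beta_n/\sqrt n<\infty$.
\end{coro}

Sufficiency follows from Corollary \ref{cor:lin} and \eqref{eq:snn}. For necessity, apply Theorem \ref{th:lower} to $\beta_n\wedge n^{-1/2}$. The series still diverges, because whenever $\beta_n>n^{-1/2}$ its terms between $n/2$ and $n$ add up to at least $1/2$.

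\subsection{Kernels with continuity rate of order $n^{-1/2}$}

\begin{theo}\label{th:crit}
If $P$ is merging and $\limsup_nnh_n^2<1$, then there is $\epsilon>0$ such that $\dk=O(k^{-\epsilon})$ for any compatible stationary chain.
\end{theo}

The constant $1$ cannot be increased, as a classical renewal example shows. On $\{0,1\}$, let $P(1|\ux)=\theta/(t+2\theta)$, where $t\le\infty$ is the number of zeros at the end of $\ux$. This kernel is weakly non-null and $h_n^2=\theta/(n+2\theta)$. For $\theta>1$, both the zero sequence and a renewal process of full support are compatible with it. Their mixture is not ergodic, whereas its approximations are, so $\liminf_k\dk>0$.

\begin{remark}[Bernoulli property]
Let $P$ be strongly non-null, and let $v_n$ be the supremum of $|\log P(a|\ux)-\log P(a|\uy)|$ over $a$ and $\ux\sim_n\uy$. The estimate $H\ge1/\cosh(v_n/2)$ used in \cite{BCJO} gives $h_n\le v_n/2$. So Theorem \ref{th:crit} applies under the uniqueness condition $\limsup\sqrt n\,v_n<2$ of that paper. It follows that the chain is Bernoulli, which the method of \cite{BCJO} does not give. See \cite{A} for other recent work on the Bernoulli property of unique equilibrium measures.
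\end{remark}

Strong non-nullness does not prevent a transition at this order.

\begin{theo}\label{th:pt}
There is a kernel on $\{-1,1\}$ with $P\ge1/3$ and $\gamma_n=O(n^{-1/2})$ that has more than one compatible stationary chain. One of these chains satisfies $\liminf_k\dk>0$.
\end{theo}

\section{{\bf PROOFS OF THE RESULTS}}\label{sec:proofs}

Notation introduced in a subsection is local to it.

\subsection{Proof of Lemma \ref{lem:key}}
(a) Coupling successive blocks shows that $D$ is subadditive. By duality and averaging over the pasts, the $N$-marginals of $\X$ and $\X^{[k]}$ are at $W$-distance at most $D(N)$. The first claim follows from \eqref{eq:dbar}.

From each step at level $j$, the round is completed without a further failure with conditional probability at least $\prod_{i=j}^{J-1}(1-\tau_i)$. Therefore
\begin{equation}\label{eq:visits}
\E(\text{number of steps at level $j$ in a round})\le\prod_{i=j}^{J-1}(1-\tau_i)^{-1}.
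\end{equation}
The expected number of disagreements in a round is thus at most
\[
\sum_{j=-1}^{J-1}c_j\prod_{i=j}^{J-1}(1-\tau_i)^{-1}=G_J .
\]
A round produces at least $m+b_0+\dots+b_{J-1}$ symbols, which proves the second claim.

(b) Let $f$ be $1$-Lipschitz and $H=H(p,q)$. Since $\sum(\sqrt q-H\sqrt p)^2=1-H^2$, the Cauchy--Schwarz inequality gives
\[
\Big|\sum\sqrt{pq}\,(f-\E_pf)\Big|=\Big|\sum(\sqrt q-H\sqrt p)\sqrt p\,(f-\E_pf)\Big|\le h(p,q)\,\sigma(n).
\]
The same holds with $p$ and $q$ exchanged, and the two sums differ by $H(\E_pf-\E_qf)$. (This is the usual Hellinger form of the Cram\'er--Rao argument.)

(c) Let $f(u,v)$ be $1$-Lipschitz on $A^n\times A^n$, and let $(u,v)$ have law $p_{2n}^s$. Fix $u_0$ of positive probability. The function $u\mapsto\sum_vf(u,v)p_n^{su_0}(v)$ is $1$-Lipschitz and differs from $\E(f|u)$ by at most $D(n)$. Hence
\[
\Var f=\E\Var(f|u)+\Var\E(f|u)\le\sigma(n)^2+(\sigma(n)+D(n))^2,
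\]
which is at most $(\sqrt2\sigma(n)+D(n))^2$. \qed

\subsection{Proof of Theorem \ref{th:upper}}
We treat merging kernels here and the other case in the Appendix. We may assume $\gamma_k>0$, since otherwise $\X^{[k]}$ and $\X$ have the same law.

\subsubsection{Proof of \eqref{eq:tv}}
Take $b_j=1$, $\tau_j=c_j=\gamma_{(r+j)\wedge k}$ and $J=k-r+M$, where $M=\lfloor1/(2\gamma_k)\rfloor$. Then $G_{j+1}+1=(G_j+1)/(1-\tau_j)$ and $(1-\gamma_k)^M\ge1/2$. By Lemma \ref{lem:key}(a),
\[
\dk\le\frac{G_J}{M+1}\le4\Big(1+\frac m\delta\Big)\gamma_k\prod_{n=r}^{k-1}(1-\gamma_n)^{-1}.
\]

\subsubsection{Proof of \eqref{eq:main}}
Take $b_j=2^j$ for $j<J$, where $J$ is the first index with $n_J=r+2^J-1\ge k$. Define $e_j$ and $\rho_j\ge0$ by
\[
e_j=\log(1+\rho_j^2)=-\sum_{n=n_j}^{n_{j+1}-1}\log(1-h_{n\wedge k}^2).
\]
By \eqref{eq:prod}, the two block laws at level $j$ satisfy $h/H\le\rho_j$ and $(1-h)^{-1}=(1+h)/H^2\le(1+\rho_j)^3$. With $\sigma_j=\sigma(2^j)$, Lemma \ref{lem:key}(b) allows us to take $c_j=2\rho_j\sigma_j$ and $1-\tau_j=(1+\rho_j)^{-3}$. Since $D(2^j)\le G_j$ by part (a), part (c) gives
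\[
G_{j+1}=(1+\rho_j)^3(G_j+2\rho_j\sigma_j),\qquad\sigma_{j+1}\le\sqrt2\,\sigma_j+G_j .
\]
So $U_j=\sigma_j+3G_j$ satisfies
\[
U_{j+1}\le(1+\rho_j)^3\big((\sqrt2+6\rho_j)\sigma_j+4G_j\big)\le\sqrt2\,(1+\rho_j)^8\,U_j .
\]

From $e^x-1\le xe^x$ we get $\log(1+\rho_j)\le\sqrt{e_j}+e_j/2$. When $1\le j<J$ and $h_{n_j}^2\le1/2$, we have $e_j\le2^{j+1}h_{2^j-1}^2$, and so
\[
\sqrt{e_j}\le3\sum_{n=2^{j-1}}^{2^j-1}\frac{h_n}{\sqrt n},\qquad e_j\le4\sum_{n=2^{j-1}}^{2^j-1}h_n^2 .
\]
The remaining $j$ contribute a factor bounded independently of $k$, because $h_r<1$ and $h_n\to0$. Thus
\begin{equation}\label{eq:U}
2^{-J/2}U_J\le C\exp\Big(24\sum_{n=1}^k\Big(\frac{h_n}{\sqrt n}+h_n^2\Big)\Big).
\end{equation}

Put $t=2^{J/2}h_k$. If $t\ge1/2$, then $\dk\le2^{-J}G_J\le2t\,2^{-J}U_J$. If $t<1/2$, add $M=\lfloor1/(2t)\rfloor$ levels of length $2^J$. At these levels $H^2\ge1-t^2$, so we can take $\tau_j=t$ and $c_j=3t\sigma_J$. Then
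\[
G_{J+M}\le(1-t)^{-M}(G_J+3Mt\sigma_J)\le3U_J,
\]
and $\dk\le G_{J+M}/((M+1)2^J)\le6t\,2^{-J}U_J$. In both cases $\dk\le6h_k2^{-J/2}U_J$, and \eqref{eq:U} concludes the proof. \qed

\subsection{Proof of Theorem \ref{th:lower}}
We build a kernel in which each scale amplifies a small bias. We then insert a long-range bias whose sign cannot be seen in the $(k+1)$-marginals.

\subsubsection{Parameters}
Put $\ell_j=32^j$, $u_j=\beta_{\ell_j}\sqrt{\ell_j}\le1$, and
\[
\lambda_j=\beta_{\ell_{j+1}}-\beta_{\ell_{j+2}},\qquad\rho_j=\lambda_j\sqrt{\ell_j}=\frac{u_{j+1}}{\sqrt{32}}-\frac{u_{j+2}}{32},\qquad\eta_j=\sum_{i>j}\lambda_i\le\frac1{32\sqrt{\ell_j}} .
\]
Since $\sum_{\ell_i\le n<\ell_{i+1}}\beta_n/\sqrt n\le12u_i$, we have
\begin{equation}\label{eq:rho}
\sum_{i\le J}\rho_i\ge\frac17\sum_{i\le J}u_i-O(1)\ge\frac1{84}\sum_{n<\ell_{J+1}}\frac{\beta_n}{\sqrt n}-O(1).
\end{equation}
These sums diverge. Hence $\rho_j\ge u_{j-1}/8+j^{-2}$ for infinitely many $j$. For such $j$,
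\begin{equation}\label{eq:good}
\lambda_j\ge\beta_{\ell_{j-1}}/46\quad\text{and}\quad j^{-2}\ell_j^{-1/2}\le\lambda_j\le\ell_j^{-1/2}.
\end{equation}

\subsubsection{The kernel}
The symbols are $(\omega_t,Y_t)\in\{-1,1\}\times\{0,1\}$, and $S_E=\sum_{t\in E}\omega_t$. Given the past, the two coordinates are independent, $Y_t$ is fair, and the \emph{spin} $\omega_t$ has mean $\sum_{j\ge1}\lambda_js_j(t)$. We now define $s_j(t)\in\{-1,0,1\}$.

Call $t$ a \emph{$j$-marker} if $Y_{t-5j-5}^{t-1}=1\cdots10$ and no time in $[t-16\ell_j,t)$ has this property. The word has probability $1/(32\ell_j)$ and cannot overlap itself. So $t$ is a $j$-marker with probability at least $1/(64\ell_j)$.

Each level $j\ge1$ will be declared \emph{idle}, \emph{amplifying} or \emph{testing}. It comes with a partition of $\mathbb Z$ into intervals called $j$-blocks, the $0$-blocks being singletons. At an idle level the partition is unchanged and $s_j\equiv0$. Otherwise, for each $j$-marker $t$ and $i=1,2,3$, let $B_i$ be the union of the $(j-1)$-blocks that begin in $[t+(i-1)\ell_j,t+i\ell_j)$. We merge $B_1\cup B_2\cup B_3$ into one \emph{active} $j$-block and keep all other blocks. By induction, $j$-blocks have length at most $4\ell_j$, and $\frac78\ell_j\le|B_i|\le\frac98\ell_j$. The function $s_j$ vanishes outside the parts $B_3$. On $B_3$ it equals
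\[
s=\begin{cases}\sgn\sum_{u\in B_1}\big(\omega_u-\sum_{i<j}\lambda_is_i(u)\big)&\text{if $j$ is amplifying,}\\ \pm\sgn S_{B_1}&\text{if $j$ is testing.}\end{cases}
\]
Here $\sgn0$ means the last spin of $B_1$, and one sign $\pm$ is chosen for each testing level.

By induction, the symbols in $[t-21\ell_j,t)$ determine $s_j(t)$ and whether a $j$-block begins at $t$. So we have defined a strongly non-null kernel with
\[
\gamma_n\le\sum_{j:\ \ell_{j+1}>n}\lambda_j\le\beta_n .
\]

\subsubsection{Response to a bias}
Fix $Y$ and let $E$ be a finite union of $j$-blocks. For $|\theta|\le\eta_j$, generate the spins of $E$ in order, with conditional means $\mu_t=\theta+\sum_{i\le j}\lambda_is_i(t)$. Different $j$-blocks are then independent, and flipping all spins changes $\theta$ into $-\theta$. So $F_E(\theta)=\E_\theta S_E$ is an odd polynomial. The derivative of the log-likelihood is $\Lambda=\sum_{t\in E}(\omega_t-\mu_t)/(1-\mu_t^2)$, where $|\mu_t|\le1/32$. Since $F_E'=\E_\theta(S_E\Lambda)$,
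\begin{equation}\label{eq:CR}
\Var_0S_E\ge F_E'(0)^2/(2|E|).
\end{equation}
Differentiating the product of the factors $(1+\omega_t\mu_t)/2$ also gives
\begin{equation}\label{eq:smooth}
|F_E''|\le|E|^3,\qquad|\partial_\theta\Var_\theta S_E|\le3|E|^3 .
\end{equation}
For an active $j$-block $B$, let $p(\theta)=\P_\theta(s=1)$. Viewing its three parts as unions of $(j-1)$-blocks, we have
\begin{multline}\label{eq:F}
F_B'(\theta)=F_{B_1\cup B_2}'(\theta)+p(\theta)F_{B_3}'(\theta+\lambda_j)+(1-p(\theta))F_{B_3}'(\theta-\lambda_j)\\
+p'(\theta)\int_{-\lambda_j}^{\lambda_j}F_{B_3}'(\theta+x)\,dx .
\end{multline}

\begin{lemma}\label{lem:resp}
For $|\theta|\le\eta_j$ we have $|2p'(\theta)|\le1.1\sqrt{\ell_j}$. If $j$ is amplifying, then $2p'(\theta)\ge\sqrt{\ell_j}/7$.
\end{lemma}

\begin{proof}
Take $E=B_1$ and $N=|B_1|$. Then $2p'=\E_\theta(s\Lambda)$ and $\E_\theta\Lambda^2\le N/(1-2^{-10})$, which gives the first claim.

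The martingale sum $M=\sum_{t\in B_1}(\omega_t-\mu_t)$ satisfies $\E M^2\ge(1-2^{-10})N$. Integrating the Azuma--Hoeffding bound $\P(|M|>x)\le2e^{-x^2/2N}$ gives $\E M^4\le16N^2$. By H\"older's inequality,
\[
\E|M|\ge(\E M^2)^{3/2}(\E M^4)^{-1/2}\ge0.24\sqrt N .
\]
At an amplifying level $s=\sgn(M+N\theta)$, so $sM\ge|M|-2N|\theta|\ge|M|-0.07\sqrt N$. Also $\|\Lambda-M\|_2\le0.001\sqrt N$. Hence $2p'\ge0.169\sqrt N\ge\sqrt{\ell_j}/7$.
\end{proof}

\subsubsection{One stage of the construction}
Suppose that the levels up to $j_0$ have been declared, and that for some $c_0,\theta_0>0$
\begin{equation}\label{eq:ind}
F_B'(\theta)\ge c_0|B|\quad\text{for all $Y$, all $j_0$-blocks $B$ and all }|\theta|\le\theta_0 .
\end{equation}
This holds for $j_0=0$. Fix any $j_1>j_0$ with $\eta_{j_1-1}\le\theta_0$. Take a large $j$ satisfying \eqref{eq:good} and put
\[
J=\lfloor j/10\rfloor,\quad\ell=\ell_j,\quad\lambda=\lambda_j,\quad k=\ell_{j-1},\quad L=\ell_{J+1}\le32\ell^{1/10}.
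\]
Declare $j_1,\ldots,J$ amplifying, $j$ testing, and the other levels between $j_0$ and $j$ idle. Let $\X^+$ and $\X^-$ be the stationary Markov chains that use the levels up to $j$, with the two choices of sign at level $j$. We show that one of them satisfies \eqref{eq:lower}. Limits are taken as $j\to\infty$, and $c$ denotes positive absolute constants.

\smallskip\noindent\emph{Amplification.}
Let $\chi_t=\prod_{i=j_1}^J(1+\rho_i|s_i(t)|/7)$, which depends only on $Y$. By \eqref{eq:F}, Lemma \ref{lem:resp} and induction on the level, every $J$-block satisfies
\begin{equation}\label{eq:amp}
F_B'(\theta)\ge c_0\sum_{t\in B}\chi_t\qquad(|\theta|\le\eta_J).
\end{equation}
Since $\P(s_i(0)\ne0)\ge\frac78\cdot\frac1{64}$, Jensen's inequality gives
\begin{equation}\label{eq:chi}
\chi:=\E\chi_0\ge\exp\Big(\frac1{600}\sum_{i=j_1}^J\rho_i\Big).
\end{equation}
For a $J$-block, $F_B'(0)/|B|\ge c_0$, and $\Var_0S_B/|B|\ge c_0^2/2$ by \eqref{eq:CR}. As $\lambda L^2\to0$, \eqref{eq:smooth} shows that, for large $j$,
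\begin{equation}\label{eq:two}
F_B'(\theta)\text{ and }\Var_\theta S_B\text{ vary by a factor at most $2$ on }|\theta|\le\lambda .
\end{equation}

\smallskip\noindent\emph{The two chains have the same approximation.}
Given $Y$, the $j$-blocks are independent. In an active block, the spins of $B_2$ are independent of the others and $s$ is fair. So neither the law on $B_1\cup B_2$ nor the law on $B_2\cup B_3$ depends on the chosen sign. As $|B_2|>k$, the $(k+1)$-marginals of $\X^+$ and $\X^-$ coincide.

\smallskip\noindent\emph{The two chains are far apart.}
Let $I=[0,5\ell)$ and
\[
\Delta(Y)=\E^+\big(|S_I|\,\big|\,Y\big)-\E^-\big(|S_I|\,\big|\,Y\big).
\]
By \eqref{eq:dbar}, $10\ell\,\bar d(\X^+,\X^-)\ge\E\Delta$. At most one active $j$-block meets $I$, and $\Delta=0$ if none does. Fix $Y$ such that one does. Let $I'$ be the union of the $J$-blocks contained in $I$, so that $|I\setminus I'|\le2L$. Put $\zeta=\sgn S_{B_1}$ and $U=S_{I'\cap B_1}$.

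By flip symmetry, the law of $\zeta S_{I'}$ under $\X^\pm$ is that of $\zeta U\pm T$, where $T$ is independent of the spins of $B_1$. The variable $T$ is a sum of independent sums over the $J$-blocks of $I'\setminus B_1$, with bias $\lambda$ on $B_3$ and bias $0$ elsewhere. It has mean $a=F_{I'\cap B_3}(\lambda)\ge0$; call its variance $v$.

We use the mean central limit theorem \cite{G}: if the $\xi_i$ are independent and centered with total variance $v>0$, $f$ is $1$-Lipschitz and $Z$ is standard normal, then $|\E f(\sum\xi_i)-\E f(\sqrt vZ)|\le\sum\E|\xi_i|^3/v$. Here the right side is at most $2L$. With $g(x)=\E|x+\sqrt vZ|$ and $\psi(x)=g(x+a)-g(x-a)$, we obtain
\[
\Delta=\E\big(\psi(\zeta U)\,\big|\,Y\big)+O(L).
\]
Since $g$ is even and convex, $\psi$ is odd and non-decreasing. Flipping the spins of $B_1\setminus I'$ preserves the law and fixes $U$. If $U\neq0$, then $\zeta=\sgn U$ in at least one of the two configurations. Hence $\Delta\ge-O(L)$ for every $Y$.

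Let $v_t=\Var_0S_B/|B|$, where $B$ is the $J$-block containing $t$. The stationary sequences $v_t$ and $\chi_t$ are bounded by $L$, and depend only on $Y$ within distance $2L$ of $t$. Cut $I$ into twenty intervals of length $\ell/4$. The averages of $v_t$ and $\chi_t$ on each interval have variance $O(L^3/\ell)=o(1)$, and their means are bounded below. So, with probability $1-o(1)$, all these averages are within a factor $2$ of their means. With probability at least $1/100$, this holds and there is a $j$-marker in $[0,\ell)$.

For such $Y$ the active block lies in $I'$, so $\zeta U=|S_{B_1}|$. Each of $B_1$ and $B_3$ contains one of the twenty intervals. Writing $w=\Var_0S_{B_1}$, we get from \eqref{eq:two}, \eqref{eq:amp} and \eqref{eq:CR}
\[
v\le160w,\qquad a\ge c_0\chi\lambda\ell/8,\qquad\sqrt w\ge c_0\chi\sqrt\ell/12\ge c_0\chi\lambda\ell/12 .
\]
Since $L/\sqrt w\to0$, the central limit theorem shows that $|S_{B_1}|\ge\sqrt w/2$ with probability at least $1/2$. For $x\ge\sqrt w/2$, the value $\psi(x)$ is non-decreasing in $a$, so
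\[
\psi(x)\ge2\min(a,\sqrt w/4)\,g'(\sqrt w/4).
\]
Moreover $g'(\sqrt w/4)=\P(\sqrt v|Z|\le\sqrt w/4)\ge c$. Altogether, $\E\Delta\ge c\,c_0\chi\lambda\ell-O(L)$. By \eqref{eq:good}, $L=o(\lambda\ell)$, and so $\bar d(\X^+,\X^-)\ge c\,c_0\chi\beta_k$.

By the triangle inequality, one of $\X^\pm$ is at least half this far from the common approximation. We keep its sign. By \eqref{eq:rho} and \eqref{eq:chi}, it satisfies \eqref{eq:lower} for large $j$: the factors depending on $c_0$ and $j_1$ are absorbed by half of the divergent exponent.

\smallskip\noindent\emph{The induction hypothesis.}
For an active $j$-block, \eqref{eq:F}, \eqref{eq:two} and Lemma \ref{lem:resp} give
\[
F_B'(0)\ge F'_{B_1\cup B_2}(0)+(1-2.2\rho_j)F_{B_3}'(\lambda)\ge c_0|B|/2 .
\]
The other $j$-blocks are $J$-blocks. By \eqref{eq:smooth}, \eqref{eq:ind} holds at level $j$ with new constants.

\subsubsection{Conclusion}
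Let a sequence of kernels converge uniformly to the positive Markov kernel just built. Any compatible stationary chains then converge weakly to its unique stationary chain, and their approximations of order $k$ converge weakly to its approximation. By lower semicontinuity, the strict inequality \eqref{eq:lower} for this $k$ survives all small enough changes of the kernel. The later stages change the kernel by at most $\eta_{j_1-1}$, where $j_1$ is chosen at the next stage and can be as large as we wish. Performing infinitely many stages proves the theorem. \qed

\subsection{Proof of Theorem \ref{th:crit}}
Blocks may now fail with probability close to $1$, so we need a variant of Lemma \ref{lem:key}(b) and (c).

\begin{lemma}\label{lem:sand}
For integers $L,n\ge1$ and $p=p_{Ln}^s$, $q=p_{Ln}^{s'}$,
\[
W(p,q)\le\|p-q\|\,LD(n)+\sqrt L\,\sigma(n),\qquad\sigma(Ln)\le\tfrac12LD(n)+\sqrt{2L}\,\sigma(n).
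\]
\end{lemma}

\begin{proof}
Let $f$ be $1$-Lipschitz on $(A^n)^L$. Put $f_L^+=f$ and
\[
f_{i-1}^+(u_1,\ldots,u_{i-1})=\sup_{s''}\sum_uf_i^+(u_1,\ldots,u_{i-1},u)\,p_n^{s''}(u).
\]
Define $f_i^-$ in the same way with infima. All these functions are $1$-Lipschitz, so backward induction gives $0\le f_i^+-f_i^-\le(L-i)D(n)$.

Under $p$, let $M^\pm=\sum_i\big(f_i^\pm-\E_p(f_i^\pm|u_1,\ldots,u_{i-1})\big)$. These martingale sums have variance at most $L\sigma(n)^2$, and $f_0^-+M^-\le f\le f_0^++M^+$. Let $g$ be $f$ truncated to the interval $[f_0^-,f_0^+]$. Then $\min(M^-,0)\le f-g\le\max(M^+,0)$, whence
\[
|\E_p(f-g)|\le\tfrac12\sqrt L\,\sigma(n),\qquad\E_p(f-g)^2\le2L\sigma(n)^2 .
\]
The same holds under $q$. Both claims follow, since $g$ takes its values in an interval of length at most $LD(n)$.
\end{proof}

Choose $\limsup nh_n^2<\theta'<\theta<1$ and an integer $K$ with $K^{\theta-\theta'}\ge2$. Take $b_j=K^j$, so that $n_{j+1}/n_j\to K$. By \eqref{eq:prod}, there is $j_0$ such that $H^2\ge K^{-\theta'}$ at every level $j\ge j_0$ with $n_{j+1}\le k$. Since $1-h\ge H^2/2$, we can take $\tau_j=\tau:=1-K^{-\theta}$ at these levels. For $j<j_0$, we can take $\tau_j<1$ independent of $k$. Fix $L=K^a\ge18$ with $a\ge j_0$ and
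\[
(\tau+3/\sqrt L)(1+1/L)<1 .
\]

Let $N=K^J\le k-r$, with $J$ above a fixed threshold. Run successive rounds with top level $J-a$, and stop as soon as at least $N$ symbols have been produced. At most $L$ rounds are started, and at most $N(1+1/L)$ symbols are produced. Let $w_jN$ be the expected number of symbols produced at level $j$. By \eqref{eq:visits},
\[
\sum_jw_j\le1+1/L,\qquad w_j\le CK^{-(1-\theta)(J-j)},
\]
with $C$ independent of $J$ and $k$. Put $x_j=D(K^j)/K^j$ and $y_j=\sigma(K^j)/K^j$. Lemma \ref{lem:sand} gives
\[
x_J\le\sum_{j=a}^{J-a}w_j\Big(\tau x_{j-a}+\frac{y_{j-a}}{\sqrt L}\Big)+C'K^{-(1-\theta)J},\qquad y_J\le\frac{x_{J-a}}2+\frac{y_{J-a}}3 .
\]
For $K^{\theta-1}<q<1$,
\[
\sum_jw_jq^{j-a-J}\le1+\frac1L+C\sum_{i\ge0}K^{-(1-\theta)i}(q^{-i-a}-1),
\]
and the last series tends to $0$ as $q\uparrow1$. Fix $q$ so close to $1$ that $q^a\ge1/2$ and that $\tau+3/\sqrt L$ times the right side is less than $1$. For $M$ large and independent of $k$, induction on $J$ now gives $x_J\le Mq^J$ and $y_J\le3Mq^J$ whenever $K^J\le k-r$. Take the largest such $J$ and use $\dk\le x_J$. \qed

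\subsection{Proof of Theorem \ref{th:pt}}
The kernel is built from statistics $z_1,z_2,\ldots$ of the past, where $z_j$ has memory of order $16^j$. Although $z_j$ is computed without reference to $z_{j+1}$, the generated symbols pull it towards $z_{j+1}$. This makes both a rising and a falling profile $j\mapsto z_j$ stable.

\subsubsection{The kernel}
Put $\kappa=1/360$, $\lambda_j=4^{-j}$, $\epsilon_j=\kappa\lambda_j^2$, and
\[
f(d)=\max(-1,\min(d,1)),\qquad g(d)=d\max(1,|d|).
\]
Set $z_0\equiv0$ and $d_j=z_j-z_{j-1}$. Given symbols $x_t\in\{-1,1\}$, consider for $j\ge1$ the recursion
\begin{equation}\label{eq:rec}
z_j(t+1)=z_j(t)-\epsilon_jg(d_j(t))+\kappa\lambda_j\Big(x_t-\sum_{i=1}^{j-1}\lambda_if(d_i(t))\Big).
\end{equation}
The right side is non-decreasing in $z_j(t)$ as long as $|d_j(t)|\le24\cdot2^j$, because $\epsilon_jg'\le1$ there. The box $\{|z_j|\le2^{j+2}\text{ for all }j\}$ is therefore invariant. Indeed, at $z_j=2^{j+2}$ we have $\epsilon_jg(d_j)\ge4\kappa\lambda_j$, which exceeds the last term of \eqref{eq:rec}, and the lower end is symmetric.

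\begin{lemma}\label{lem:forget}
Two solutions $z,\tilde z$ started in the box at time $0$ and driven by the same symbols satisfy $|z_j(t)-\tilde z_j(t)|\le10/(\epsilon_jt)$ for all $j,t\ge1$.
\end{lemma}

\begin{proof}
We use induction on $j$ and then on $t$. The case $t=1$ follows from the size of the box. Let $\Delta=10/(\epsilon_jt)$. If $\Delta\ge2^{j+4}$, the bound at time $t+1$ also follows from the size of the box.

Otherwise, to bound $z_j(t+1)-\tilde z_j(t+1)$ from above, monotonicity allows us to replace $z_j(t)$ by $\tilde z_j(t)+\Delta$. The bounds at the lower levels then give, at time $t$,
\[
d_j-\tilde d_j\ge\frac{15}{16}\Delta,\qquad\sum_{i<j}\lambda_i|d_i-\tilde d_i|\le\frac{17}{16}\lambda_j\Delta\sum_{l\ge1}4^{-l}=\frac{17}{48}\lambda_j\Delta .
\]
Since $g'(d)\ge\max(1,|d|)$, we have $g(x)-g(y)\ge\frac12(x-y)+\frac18(x-y)^2$ for $x\ge y$. Therefore
\[
z_j(t+1)-\tilde z_j(t+1)\le\Delta-\epsilon_j\Big(\frac{15}{32}\Delta+\frac{\Delta^2}{10}-\frac{17}{48}\Delta\Big)\le\Delta\Big(1-\frac1t\Big)\le\frac{10}{\epsilon_j(t+1)} .
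\]
Exchanging $z$ and $\tilde z$ completes the induction.
\end{proof}

Given a past $\ux$, start \eqref{eq:rec} from zero at time $-n$. By Lemma \ref{lem:forget}, the value at time $0$ converges as $n\to\infty$ to a limit $z_j(\ux)$. These functions are odd, satisfy \eqref{eq:rec} along every two-sided sequence, and vary by at most $10/(\epsilon_jn)$ among pasts that share $n$ symbols. Define
\[
P(a|\ux)=\frac12\Big(1+a\sum_{j\ge1}\lambda_jf(d_j(\ux))\Big).
\]
Then $P\ge1/3$ and
\[
\gamma_n\le\sum_{j\ge1}4^{-j}\min(1,C16^j/n)=O(n^{-1/2}).
\]

\subsubsection{Two phases}
Fix $J$. Put $f_i=f(d_i)$ for $i\le J$ and $f_i=1$ for $i>J$. Let $P_J$ be the kernel with conditional mean $\mu=\sum_i\lambda_if_i$. It is continuous, so it has a compatible stationary chain, and we take expectations under that chain. For $1\le j\le J$, \eqref{eq:rec} reads
\[
z_j(t+1)-z_j(t)=\kappa\lambda_j(X_t-\mu)+\kappa\lambda_j\sum_{i>j}\lambda_if_i-\epsilon_j\big(g(d_j)-f(d_j)\big),
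\]
with the right side evaluated at time $t$. Since $\sum_{i>j}\lambda_if_i\ge\lambda_j(f_{j+1}/4-1/12)$, the last two terms add up to at least $\epsilon_j(1/12-y_j)$, where
\[
y_j=\tfrac12{\bf 1}\{f_{j+1}<2/3\}+d_j^2\,{\bf 1}\{d_j>1\}.
\]

Let $\Phi_j=\exp(25j-30z_j)$, a bounded function. By Hoeffding's lemma, the centered term $\kappa\lambda_j(X_t-\mu)$ contributes to the conditional mean of $\Phi_j(t+1)$ a factor at most $\exp(450\kappa^2\lambda_j^2)=\exp(30\epsilon_j/24)$. Thus
\[
\E\big(\Phi_j(t+1)\,\big|\,X_{-\infty}^{t-1}\big)\le\Phi_j(t)\exp\big(30\epsilon_j(y_j-1/24)\big).
\]
As $|d_j|\le6\cdot2^j$, we have $0\le30\epsilon_jy_j\le1$, so $e^{30\epsilon_jy_j}\le1+60\epsilon_jy_j$. By stationarity,
\[
(e^{30\epsilon_j/24}-1)\,\E\Phi_j\le60\epsilon_j\,\E(\Phi_jy_j),\qquad\text{hence}\qquad\E\Phi_j\le48\,\E(\Phi_jy_j).
\]
If $f_{j+1}<2/3$, then $j<J$ and $\Phi_j\le e^{-5}\Phi_{j+1}$. If $d_j>1$, then $\Phi_jd_j^2=\Phi_{j-1}d_j^2e^{25-30d_j}\le e^{-5}\Phi_{j-1}$. Since $72e^{-5}<1/2$, we conclude that
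\[
\E\Phi_j\le\tfrac12\max_{0\le i\le J}\E\Phi_i\qquad(1\le j\le J).
\]
The maximum is therefore $\E\Phi_0=1$. By Jensen's inequality, $\E z_1\ge5/6$ for every $J$.

As $J\to\infty$, $P_J$ converges uniformly to $P$. So any weak limit point of these chains is stationary and compatible with $P$. Since $z_1$ is continuous, it satisfies $\E z_1\ge5/6$. Flipping all symbols gives a second compatible chain, with $\E z_1\le-5/6$.

Finally, let $\X$ be the equal mixture of the two. It is compatible with $P$ and is not ergodic. Each $\X^{[k]}$ has positive transition probabilities and is ergodic. Since the ergodic processes form a $\bar d$-closed class, $\liminf_k\dk>0$. \qed

\begin{thebibliography}{99}
\bibitem{A} T. Austin, Bernoullicity of unique equilibrium measures and differentiability of the pressure, arXiv:2611.37709.
\bibitem{BCJO} N. Berger, D. Conache, A. Johansson and A. \"Oberg, Uniqueness and mixing properties of Doeblin measures, \emph{Probab. Theory Related Fields} 193 (2025), 1161--1181; arXiv:2303.13891.
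\bibitem{BHS} N. Berger, C. Hoffman and V. Sidoravicius, Non-uniqueness for specifications in $\ell^{2+\epsilon}$, \emph{Ergodic Theory Dynam. Systems} 38 (2018), 1342--1352.
\bibitem{BK} M. Bramson and S. Kalikow, Nonuniqueness in $g$-functions, \emph{Israel J. Math.} 84 (1993), 153--160.
\bibitem{BFG} X. Bressaud, R. Fern\'andez and A. Galves, Speed of $\bar d$-convergence for Markov approximations of chains with complete connections. A coupling approach, \emph{Stochastic Process. Appl.} 83 (1999), 127--138.
\bibitem{CGT} J.-R. Chazottes, S. Gallo and D. Y. Takahashi, Optimal Gaussian concentration bounds for stochastic chains of unbounded memory, arXiv:2001.06633.
\bibitem{CMU} J.-R. Chazottes, J. Moles and E. Ugalde, Gaussian concentration bound for potentials satisfying Walters condition with subexponential continuity rates, arXiv:1902.07146.
\bibitem{FG} R. Fern\'andez and A. Galves, Markov approximations of chains of infinite order, \emph{Bull. Braz. Math. Soc.} 33 (2002), 295--306.
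\bibitem{GT} C. Gallesco and D. Y. Takahashi, Mixing rates for potentials of non-summable variations, arXiv:2006.06824.
\bibitem{GLT} S. Gallo, M. Lerasle and D. Y. Takahashi, Markov approximation of chains of infinite order in the $\bar d$-metric, \emph{Markov Process. Related Fields} 19 (2013), 51--82; arXiv:1107.4353.
\bibitem{G} L. Goldstein, Bounds on the constant in the mean central limit theorem, \emph{Ann. Probab.} 38 (2010), 1672--1689.
\bibitem{GNS} R. M. Gray, D. L. Neuhoff and P. C. Shields, A generalization of Ornstein's $\bar d$ distance with applications to information theory, \emph{Ann. Probab.} 3 (1975), 315--328.
\bibitem{JO} A. Johansson and A. \"Oberg, Square summability of variations of $g$-functions and uniqueness of $g$-measures, \emph{Math. Res. Lett.} 10 (2003), 587--601.
\bibitem{JOP} A. Johansson, A. \"Oberg and M. Pollicott, Unique Bernoulli $g$-measures, \emph{J. Eur. Math. Soc.} 14 (2012), 1599--1615.
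\bibitem{M} K. Marton, Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration, \emph{Ann. Probab.} 24 (1996), 857--866.
\bibitem{PU} M. Peligrad and S. Utev, A new maximal inequality and invariance principle for stationary sequences, \emph{Ann. Probab.} 33 (2005), 798--815.
\bibitem{RS} V. A. Rokhlin and Ya. G. Sinai, Construction and properties of invariant measurable partitions, \emph{Dokl. Akad. Nauk SSSR} 141 (1961), 1038--1041.
\bibitem{S} P. C. Shields, \emph{The Ergodic Theory of Discrete Sample Paths}, American Mathematical Society, 1996.
\end{thebibliography}

\appendix
\section{Finite alphabets without non-nullness}

We complete the proof of Theorem \ref{th:upper} when $A$ is finite and $\sum h_n^2<\infty$. The idea is that the kernel is merging within each of finitely many classes of pasts.

Choose $r\ge1$ with $\sum_{n\ge r}h_n^2\le1/16$, and let $P^{\ux}$ be the law of the whole future generated by $P$ after $\ux$. The product bound in \eqref{eq:prod} holds for $P$ alone with $h_i$ in place of $h_{i\wedge k}$. It gives
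\begin{equation}\label{eq:quarter}
\|P^{\ux}-P^{\uy}\|\le1/4\qquad\text{if }\ux\sim_r\uy .
\end{equation}

For a stationary process on a finite alphabet, the future tail $\sigma$-algebra $\mathcal T$ equals the past tail up to null sets \cite{RS}. So for $E\in\mathcal T$ we have ${\bf 1}_E=P^{X_{-\infty}^{-1}}(E)$ a.s. By \eqref{eq:quarter}, ${\bf 1}_E$ is then a.s. a function of $X_{-r}^{-1}$. Thus $\mathcal T$ has finitely many atoms, which the shift permutes. In other words, there are a labelling $\xi$ of the words of length $r$ and positive probability, and a permutation $\pi$ of the labels, such that $\xi(X_{-r}^{-1})$ generates $\mathcal T$ and
\[
\xi(X_{-r+1}^0)=\pi\big(\xi(X_{-r}^{-1})\big)\quad\text{a.s.}
\]

Call a state \emph{admissible} if, almost surely, the successive windows of length $r$ of its chain, starting with $x_{-r}^{-1}$, are labelled and obey this rule. For $k\ge r$, almost every past of $\X$ with the kernel $P$, and of $\X^{[k]}$ with the kernel $P^{[k]}$, is admissible. The label has the same law in both cases.

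Restrict all the suprema in Section \ref{sec:coup} to admissible states, and to pairs of them with equal labels. Such pairs are preserved when words of equal length and positive probability are appended. In the proof of Lemma \ref{lem:key}(a), couple the two initial pasts so that their labels agree. The proofs of Lemma \ref{lem:key} and of \eqref{eq:main} and \eqref{eq:tv} then involve only such pairs. It remains to check the merging property for them.

Let $u$ and $v$ have the same label. The laws of $\X$ given $X_{-r}^{-1}=u$ and given $X_{-r}^{-1}=v$ agree on $\mathcal T$. By reverse martingale convergence of their densities, there is $m\ge r$ such that the two conditional laws of $X_{m-r}^{m-1}$ are within $1/4$ in total variation. One $m$ serves for all of the finitely many pairs $u,v$. By \eqref{eq:quarter}, the laws of $X_{m-r}^{m-1}$ under $P^{\ux}$ and $P^{\uy}$ are then within $3/4$ whenever $\ux$ ends in $u$ and $\uy$ ends in $v$. This is the merging property with $\delta=1/8$. \qed

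\end{document}
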